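# Topological Types of Entanglement Evolution: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to reparametrization of time, the sets of times at which an open quantum system is separable. The classification covers any number of finite-dimensional parties that, together with a finite environment, obey a time-independent Lindblad equation. Each such set is described by a word whose letters stand for an isolated zero of the entanglement, a finite dark period, and permanent death. Which words occur is decided by the number $r$ of rationally independent frequencies of the motion. For $r=0$ they are exactly the finite words, and for $r\le1$ exactly the finite and the eventually periodic words. For $r=2$ every word occurs, already for two qubits with classical noise on one of them. The four categories of Zhou, Chern, Fei and Joynt thus belong to a continuum of types. We prove that these four categories do cover almost every initial state of a semigroup. We also show that revivals always have a mean rate, and we bound their number.

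## I. Introduction

Entanglement is a resource for quantum information processing, and noise removes it in more than one way. It may fade asymptotically. It may also vanish at a finite time, which is called entanglement sudden death, and it may return afterwards [1–3]. Reference [4] gives a recent account.

Terra Cunha explained these effects by the position of the asymptotic states relative to the separable set $S$ [5], and with Drumond gave examples of all the resulting classes [6]. He asked whether natural restrictions on the reservoir limit the number of revivals. Zhou, Chern, Fei and Joynt [7] considered the whole set $T_0$ of times at which two qubits are separable. They proposed four categories, in which $T_0$ is empty ($\mathcal A$), a half-line ($\mathcal E$), discrete ($\mathcal B$), or a union of intervals ($\mathcal O$). They argued from intersection theory that these essentially exhaust the possibilities. A companion paper [8] treats many qubits and sorts evolutions by whether $T_0$ has measure zero and whether it is connected. None of these works determines which sets $T_0$ physical dynamics can produce.

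We answer that question, up to homeomorphism, for all time-independent models with a finite environment. The answer is governed by the frequencies of the motion. There is no further restriction once two of them are incommensurate. We also identify a precise sense in which the four categories are exhaustive, and we answer the question of Ref. [5].

Several tools come from the theory of linear dynamical systems. Embedding a linear system in a Markov chain by damping it is an idea of Refs. [9–11]. Shrinking targets for irrational rotations appear in Refs. [12,13], and Ref. [12] also separates the cases of one and two frequencies in a decision problem. The use of o-minimality to separate decay from rotation is developed in Refs. [14,15]. Visit frequencies in discrete time are obtained in Ref. [16]. Revivals of information backflow were recently bounded by counting polynomial zeros [17]. To our knowledge, the encoding of arbitrary words and the resulting classification are new.

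Section II defines the types and states the main theorem. Section III constructs models of increasing complexity that realize them. Section IV proves that no other types occur and treats typical initial states. Section V summarizes the results.

## II. Entanglement evolutions in state space

### A. States and models

Consider finitely many parties of finite dimension. The set $S$ of fully separable states is compact and convex. Each of its elements is a mixture of a bounded number of product states, so by the Tarski–Seidenberg theorem $S$ is semialgebraic. This means that the signs of finitely many polynomials decide membership.

For a qubit paired with a qubit or a qutrit, $\rho\in S$ if and only if the partial transpose $\rho^\Gamma$ is positive semidefinite [18]. For two qubits, entanglement is equivalent to $\det\rho^\Gamma<0$ [19] and to positivity of the concurrence $C$ [20].

In a *finite model*, the system and a finite-dimensional environment start uncorrelated and evolve under a time-independent Lindblad generator. The reduced dynamics need not be Markovian; the telegraph noise of Ref. [7] is an example. If there is no environment we call the model a *semigroup*.

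The real and imaginary parts of the entries of $\rho(t)$ are then real exponential polynomials, that is, real-valued finite sums of terms $ct^ke^{\lambda t}$. We attach three numbers to any finite family of such functions:

- The *order* is the dimension of the smallest real function space that contains the family and is closed under $d/dt$.
- The *largest frequency* is $\Omega=\max|\mathrm{Im}\,\lambda|$.
- The *rank* $r$ is the dimension over $\mathbb Q$ of the span of the numbers $\mathrm{Im}\,\lambda$.

### B. Types

Let $\rho(0)$ be entangled. The *dark set* is

$$T_0=\{t\ge0:\rho(t)\in S\}.$$

Theorem 2 below shows that only finitely many components of $T_0$ meet any bounded interval. We label each component as follows:

- $\mathsf b$ if it is a point (a bounce);
- $\mathsf d$ if it is a compact interval of positive length (a dark period);
- $\mathsf e$ if it is a half-line (permanent death).

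The labels, in temporal order, form the *type* of the evolution. A homeomorphism of $[0,\infty)$ carries one dark set to another if and only if their types agree.

By a *word* we mean a finite or infinite sequence of letters $\mathsf b,\mathsf d$, or a finite such sequence followed by $\mathsf e$. Category $\mathcal A$ is the empty word and $\mathcal E$ is the word $\mathsf e$. Category $\mathcal B$ consists of the nonempty words in $\mathsf b$ alone, and $\mathcal O$ of the remaining words without $\mathsf b$. These make up countably many of the continuum of words.

**Theorem 1.** *The types of finite models are*

1. *exactly the finite words, for $r=0$;*
2. *exactly the finite and the eventually periodic words, for $r\le1$;*
3. *all words, for $r\le2$.*

*The restrictions hold for all numbers and dimensions of the parties. Each listed word is realized by two qubits, one of which is driven by a classical Markov chain. In that model every entangled pure initial state has the given type and converges to a separable state. In case 3, a chain with 121 states suffices for every word.*

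## III. Models

### A. Embedding a linear system

**Lemma 1.** *Let $\rho_\infty$ be a full-rank state, and let $x(t)\in\mathbb R^\ell$ solve $\dot x=Ax$. Let $J$ be an injective linear map from $\mathbb R^\ell$ to the traceless Hermitian matrices. For all large $\kappa$ there is a Lindblad equation with the solution*

$$\rho_\infty+e^{-\kappa t}Jx(t),\tag{1}$$

*under which the Hilbert–Schmidt distance of every state from $\rho_\infty$ decreases monotonically to zero. The same holds for Markov chains, with a strictly positive probability vector in place of $\rho_\infty$.*

*Proof.* Let $\mathcal K$ equal $JAJ^{-1}$ on the image of $J$. Let it vanish on $\rho_\infty$ and on a complement of that image among the traceless matrices. The map

$$\Lambda(X)=\rho_\infty\mathrm{Tr}X+\kappa^{-1}\mathcal K(X)$$

preserves trace and Hermiticity. As $\kappa\to\infty$ its Choi matrix tends to $I\otimes\rho_\infty>0$, so $\Lambda$ is a channel for large $\kappa$. Hence $\mathcal L=\kappa(\Lambda-\mathrm{id})$ is a Lindblad generator.

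This generator annihilates $\rho_\infty$ and equals $\mathcal K-\kappa$ on traceless matrices. This gives (1), and it gives the monotone decay once $\kappa>\|\mathcal K\|$. In the classical case $\Lambda$ is a stochastic matrix with positive entries. ∎

### B. Model K: a kicked qubit

Take a continuous-time Markov chain on $\{0,\dots,\ell+1\}$, started at $0$, with rates $W_{ji}$ for the jumps $i\to j$. Assign Pauli operators $g_0=I$, $g_1=X$, and $g_j=Z$ for $j\ge2$. At a jump $i\to j$ the second qubit receives the kick $g_jg_i$. The first qubit is idle.

This is a finite model with jump operators $\sqrt{W_{ji}}\,g_jg_i\otimes|j\rangle\langle i|$. When the chain is at $j$, the kicks so far multiply to $g_j$.

**Proposition 1.** *Let $f$ be a real exponential polynomial of order at most $\ell$ with $f(0)>0$. The rates can be chosen so that every entangled pure initial state has dark set $\{t\ge0:f(t)\le0\}$. The trajectory converges to a separable state, and its rank is at most that of $f$.*

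*Proof.* Choose $x(t)\in\mathbb R^\ell$ with $\dot x=Ax$ and $x_1=f/f(0)$. Put

$$p^*=\Big(\tfrac12,\tfrac14,\tfrac1{4\ell},\dots,\tfrac1{4\ell}\Big),\qquad U=\Big\{v:\sum_jv_j=0,\ v_1=\sum_{j\ge2}v_j\Big\}.$$

The space $U$ has dimension $\ell$ and contains $v^*=(1,0,\dots,0)-p^*$. Fix an isomorphism $J_0$ from $\{x:x_1=0\}$ onto $\{v\in U:v_0=0\}$, and set

$$Jx=x_1v^*+J_0\big(x-x_1x(0)\big).\tag{2}$$

Lemma 1 gives a chain with distribution $p(t)=p^*+e^{-\kappa t}Jx(t)$. It starts at $0$, and $p_0=\frac12(1+e^{-\kappa t}x_1)$. The kicked qubit undergoes the channel

$$\rho\mapsto p_0\rho+\tfrac12(1-p_0)(X\rho X+Z\rho Z).$$

A Bell state therefore becomes Bell-diagonal, with weights $p_0$, $\frac12(1-p_0)$, $\frac12(1-p_0)$ and $0$. Its concurrence is

$$C(t)=\max\{0,2p_0-1\}=e^{-\kappa t}\max\{0,f(t)/f(0)\}.$$

Any entangled pure state is obtained from the Bell state by an invertible operator on the idle qubit. As in Ref. [21], this operation commutes with the noise and preserves separability in both directions, so the dark set is the same. Finally, $\rho(t)$ is an affine function of $p_0(t)$, and $p_0\to\frac12$. ∎

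Cases 1 and 2 of Theorem 1 are now easy to realize. For a finite word, lay out its components in order, starting in $(0,1)$. Let $f$ be the product of the factors

- $(t-t_1)^2$ for a point $t_1$;
- $(t-t_1)(t-t_2)$ for an interval $[t_1,t_2]$;
- $t_1-t$ for a half-line $[t_1,\infty)$.

Then $f$ has rank $0$ and $\{f\le0\}$ has the required type.

For a word $uvvv\cdots$, lay out $uv$ in $(0,1)$. Use the same factors for $u$. For $v$ use $\sin^2\pi(t-t_1)$ and $\sin\pi(t-t_1)\sin\pi(t-t_2)$, which have period $1$. Then $f$ has rank $1$.

### C. Model K with two frequencies

We now store an arbitrary word in one frequency ratio $\alpha$. Fix a large integer $a$, and put $\epsilon=a^{-2}$ and $\delta(t)=\epsilon e^{-t}$. For $\alpha\in[1,1+1/a]$ define

$$\begin{aligned}G_1(t)&=7\sin^2\pi t+\sin^2\pi\alpha t-64\pi^2\delta(t)^2,\\ G_2(t)&=\sin^2\pi t+\sin^2\pi\alpha t-25\pi^2\delta(t)^2,\\ f&=G_1^2G_2.\end{aligned}\tag{3}$$

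Thus $f\le0$ exactly when $G_1=0$ or $G_2\le0$. We work on $t\ge\frac12$, where $f(\frac12)>0$, and shift the time origin when applying Proposition 1.

For an integer $n\ge1$, let $m_n$ be the integer nearest to $n\alpha$, and define the *offset*

$$y_n=(n\alpha-m_n)/\delta(n).$$

Call $n$ *resonant* if $|y_n|\le30$.

**Dark times occur only near resonances.** Suppose $G_1(t)\le0$ or $G_2(t)\le0$. Then $|\sin\pi t|\le5\pi\delta(t)$ and $|\sin\pi\alpha t|\le8\pi\delta(t)$. Write $\|z\|$ for the distance from $z$ to $\mathbb Z$, so that $|\sin\pi z|\ge2\|z\|$. Let $n$ be the integer nearest to $t$. Then $|t-n|\le8\epsilon$, so $\delta(t)\le e^{8\epsilon}\delta(n)$. For large $a$ we get

$$|t-n|\le8\delta(n),\qquad\|\alpha t\|\le13\delta(n).$$

Hence $\|n\alpha\|\le29\delta(n)$, and $n$ is resonant.

**The offset selects the letters.** Put $t=n+s\delta(n)$ with $|s|\le8$. The functions $G_i/(\pi\delta(n))^2$ depend analytically on $(s,y_n,\alpha,\delta(n))$. At $y_n=y$, $\alpha=1$ and $\delta(n)=0$ they become

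$$P_y(s)=7s^2+(s+y)^2-64,\qquad Q_y(s)=s^2+(s+y)^2-25.$$

Table I lists the type of $\{P_y=0\}\cup\{Q_y\le0\}$ for three offsets.

| $y$ | $Q_y$ | $P_y$ | Roots of $P_y$ | Block |
|---|---|---|---|---|
| $1$ | $2(s+4)(s-3)$ | $8s^2+2s-63$ | both in $(-4,3)$ | $\mathsf d$ |
| $-5$ | $2s(s-5)$ | $8s^2-10s-39$ | in $(-2,0)$ and in $(0,3)$ | $\mathsf{bd}$ |
| $8$ | $2(s+4)^2+7$ | $8s(s+2)$ | $-2$ and $0$ | $\mathsf{bb}$ |

*Table I. The letters produced by one resonance.*

In each row the real roots are simple, distinct, and inside $(-8,8)$. Their order survives $C^1$-small perturbations. So for large $a$, uniformly in $n$, a resonance with $|y_n-y|\le192\epsilon$ produces the listed block.

The offsets can be prescribed freely, as Appendix A proves.

**Lemma 2.** *Let $a$ be large, and let $\eta_1,\eta_2,\dots$ be a finite or infinite sequence in $\{1,5,-5,8\}$. There is an irrational $\alpha\in(1,1+1/a)$ with exactly one resonance $n_j$ for each $\eta_j$, where $n_1<n_2<\cdots$ and $|y_{n_j}-\eta_j|\le192\epsilon$. The $n_j$ can be made to grow as fast as desired.*

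**Every word occurs.** Any infinite word splits from the left into the blocks $\mathsf d$, $\mathsf{bd}$ and $\mathsf{bb}$. Lemma 2 therefore supplies an $\alpha$ for which $\{f\le0\}$ has that type.

A finite word splits in the same way, with a remainder that is empty, $\mathsf b$, $\mathsf e$ or $\mathsf{be}$. Take $t_1<t_2$ beyond the last block, where $f>0$. Multiply $f$ by $(e^{-2t}-e^{-2t_1})^2$ to append $\mathsf b$, and by $e^{-2t}-e^{-2t_2}$ to append $\mathsf e$.

The exponents of $f$ have the form

$$2\pi i(j+k\alpha)-2l,\qquad j,k,l\in\mathbb Z,\quad l\ge0,\quad|j|+|k|+l\le3.$$

There are $25+13+5+1=44$ of them. The extra factors raise this to at most $4\cdot25+13+5+1=119$. The rank is $2$. Proposition 1 now realizes case 3 of Theorem 1 with 121 states.

Reference [7] proposes locating transitions between categories at critical parameter values. The following shows that these values need not be isolated, or even of measure zero.

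**Corollary 1.** *There is a 46-state Model K, with rates analytic in $\alpha\in[1,1+1/a]$, in which every infinite word occurs. The parameters of category $\mathcal A$ form a nowhere dense set of relative measure $1-O(1/a)$.*

*Proof.* The 44 real modes above satisfy a linear equation whose coefficients are affine in $\alpha$. The mode $e^{-6t}$ has a nonzero constant coefficient in $f$, so it can be exchanged for $f$. Then $A$ and the map (2) are analytic in $\alpha$, and one $\kappa$ serves for the whole interval.

The set of $\alpha$ for which $n$ is resonant has measure at most $(n/a+2)\,60\delta(n)/n$. These measures sum to $O(a^{-2})$, and all other parameters are in category $\mathcal A$.

On the other hand, the numbers $\alpha=(m+\delta(n))/n$ with integer $m,n$ are dense and have $y_n=1$. For each of them $f$ is negative somewhere, and this persists for nearby $\alpha$. ∎

### D. Semigroup models

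Reference [7] calls an evolution *distance-Markovian* if its distance from the limiting state decreases monotonically, and associates this property with categories $\mathcal A$ and $\mathcal E$. We show that the property does not restrict the type.

**Proposition 2.** *The following are dark sets of distance-Markovian semigroups with a unique, full-rank steady state:*

1. *for two qubits, $\{f_1\le0\}$, where $f_1$ is a real exponential polynomial of order at most $9$;*
2. *for a qubit and a qutrit, $\{f_1\le0\}\cap\{f_2\le0\}$, where $f_1,f_2$ are linearly independent and have joint order at most $17$.*

*Here $f_1(0)>0$.*

*Proof.* Regard the second party as a spin $\vec S$ of magnitude $j=\frac12$ or $1$. Follow the transpose of the first qubit by conjugation with $Y$, so that $\Gamma$ sends $\vec\sigma$ to $-\vec\sigma$. The projector onto total spin $j+\frac12$ is

$$\Pi=\frac{j+1+\vec\sigma\cdot\vec S}{2j+1}.$$

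The eigenvalues of $\vec\sigma\cdot\vec S$ are $j$ and $-j-1$. Hence $\rho_\infty=\Pi^\Gamma/\mathrm{Tr}\,\Pi$ is a full-rank state.

Let $\phi_1,\dots,\phi_{2j}$ be an orthonormal basis of $\ker\Pi$. Consider the traceless Hermitian $X$ with

$$X^\Gamma=-\sum_{i=1}^{2j}x_i|\phi_i\rangle\langle\phi_i|+B,\qquad B=\Pi B\Pi.$$

They form a space of dimension $2j+(2j+2)^2-1$, which is $9$ or $17$. Complete the $x_i$ to linear coordinates on this space. Apply Lemma 1 with $x_i(t)=cf_i(t)$, where $c>0$ is small.

Then $\rho(0)$ is a state. The distance from $\rho_\infty$ never grows, so the block of $\rho^\Gamma(t)$ on the range of $\Pi$ stays positive. The other eigenvalues of $\rho^\Gamma(t)$ are $-ce^{-\kappa t}f_i(t)$, and the claim follows from Ref. [18]. ∎

**Corollary 2.** *Every word is the type of a distance-Markovian qubit–qutrit semigroup.*

*Proof.* On $t\ge\frac12$ take $f_1=G_1$ and $f_2=\sin^2(\pi t)\sin(2\pi\alpha t)$, which have joint order $10$. At a resonance with offset near $\pm5$, the set $\{G_1\le0\}$ is an interval. It lies in $|s|<3$ and has $s=0$ in its interior. On it, $\sin2\pi\alpha t$ has the sign of $y_n+\alpha s$, which is the sign of $y_n$.

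For offset near $-5$ the whole interval is dark, giving $\mathsf d$. For offset near $5$ only $t=n$ is dark, giving $\mathsf b$. Lemma 2 now gives every word without $\mathsf e$.

To append $\mathsf e$, take a half-integer $t_*$ beyond the last resonance. Subtract $e^{K(t-t_*)}$ from both $G_1$ and the factor $\sin2\pi\alpha t$. The joint order becomes $13$. Since $\alpha$ is irrational, there is a closed interval around $t_*$ on which $G_1$, $\sin2\pi\alpha t$ and $\sin\pi t$ have no zero. For large $K$ the following hold.

- Before this interval the change is $C^1$-small, so the word is unaltered.
- After it, both modified functions are negative.
- Inside it, each is negative throughout or changes sign once from positive to negative. This is because $ge^{-Kt}$ is decreasing for positive $g$ when $K>\max|g'/g|$.

Exactly one half-line has been added. ∎

Two examples of order $6$ show that two-qubit semigroups also go beyond the four categories.

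First take $f_1=\cos^2(\pi t)\cos(2\pi\alpha t)$ with any irrational $\alpha>0$. Dark periods occur at rate $\alpha$. Bounces occur at the half-integers where $\cos2\pi\alpha t>0$, and these have rate $\frac12$ by equidistribution. The word determines the ratio $2\alpha$, so there are uncountably many types.

Next take $f_1=-G_2$ on $t\ge0$, with $\eta_j=1$ for all $j$ in Lemma 2. After $t=\frac12$, entanglement returns near each $n_j$ and nowhere else. It revives infinitely often, and the dark periods can be made to lengthen as fast as desired.

## IV. Evolution categories

We now prove the restrictions in Theorem 1. Let $N(T)$ be the number of components of $T_0$ that begin in $[0,T]$.

### A. The number of revivals

**Theorem 2.** *There are integers $c,k$, depending only on the dimensions of the parties, such that every trajectory of order $m$ satisfies*

$$N(T)\le c\left[\binom{m+k-1}{k}-1\right]\left(1+\frac{k\Omega T}{\pi}\right).\tag{4}$$

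*A two-qubit semigroup with real spectrum has at most $1937$ letters $\mathsf b$ or $\mathsf d$, whatever its rates and initial state.*

*Proof.* We use a classical Rolle argument (cf. Ref. [22]). Let $h\not\equiv0$ be a real exponential polynomial of order $\ell$ with frequencies at most $\omega$. It is annihilated by an operator of order $\ell$ that is a product of factors $\partial-\gamma$ and $(\partial-\gamma)^2+\mu^2$, with $0<\mu\le\omega$.

On an open interval of length $\pi/\omega$ with midpoint $t_0$, the function $\varphi=e^{\gamma t}\cos\mu(t-t_0)$ is positive. There

$$(\partial-\gamma)^2+\mu^2=(\partial-2\gamma+\varphi'/\varphi)(\partial-\varphi'/\varphi).$$

By Rolle's theorem, each real first-order factor lowers the number of zeros, counted with multiplicity, by at most one. The last nonzero function obtained by applying the factors in turn solves a first-order equation, so it has no zero. Hence $h$ has at most $\ell-1$ zeros on the interval, which is the whole line if $\omega=0$. The same bound holds on a half-open interval of that length, since its finitely many zeros fit in an open one. Thus $h$ has at most $(\ell-1)(1+\omega T/\pi)$ zeros in $[0,T]$.

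Let the signs of $c$ polynomials $F_i$ decide membership in $S$. Since $\mathrm{Tr}\rho=1$, we may take them homogeneous of a common degree $k$. Each $F_i(\rho(t))$ has order at most $\binom{m+k-1}{k}$ and frequencies at most $k\Omega$. At a boundary point of $T_0$, one of these functions vanishes without being identically zero. This proves (4).

For a two-qubit semigroup, $m\le16$ and we may use the single quartic $\det\rho^\Gamma$. If $\Omega=0$, it has at most $\binom{19}{4}-1=3875$ zeros. Each $\mathsf b$ is a multiple zero and each $\mathsf d$ has two endpoints, so each uses at least two. ∎

A real spectrum is therefore a restriction of the kind asked for in Ref. [5]. It holds whenever the generator is self-adjoint in some inner product, as in purely dissipative dynamics with detailed balance.

### B. Long-time behavior

Call a set *definable* if it is described by a first-order formula over $\mathbb R$ built from real constants, $+$, $\times$, $<$, $\exp$, and analytic functions restricted to compact boxes. We use three published facts [23,24].

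- **(O1)** A definable subset of $\mathbb R$ is a finite union of points and intervals. In a definable family the number of pieces is bounded.
- **(O2)** The boundary of a definable subset of $\mathbb R^r$ has measure zero.
- **(O3)** Suppose $g$ is definable using real powers $u^\gamma$ in place of $\exp$, and $g(u)\to0$ as $u\to0^+$. Then $g(u)=O(u^\beta)$ for some $\beta>0$.

The frequencies generate a free abelian group with a basis $2\pi\omega_1,\dots,2\pi\omega_r$. Hence

$$\rho(t)=\Phi(t,\omega t),$$

where $\Phi(t,\theta)$ is a finite sum of real functions $t^ke^{\gamma t}$ times Hermitian trigonometric polynomials in $\theta\in\mathbb R^r/\mathbb Z^r$. For $\theta\in[0,1)^r$ and real $s$, consider the definable family

$$\{\tau\in(-1,2):\Phi(s+\tau,\theta+\omega\tau)\in S\}.$$

Let $w(\theta,s)$ be the word of those components that begin in $[0,1)$, with $\mathsf b$ for a point and $\mathsf d$ otherwise. By (O1), $w$ takes finitely many values, each on a definable set. Applying (O1) in the variable $s$ shows that, for each $\theta$,

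$$w(\theta,s)=w_\infty(\theta)\quad\text{for all large }s.\tag{5}$$

There are three cases.

*Case 1: $r=0$.* Here $\Omega=0$, and the type is finite by (4).

*Case 2: $r=1$.* Rescale time so that $\omega_1=1$. The type is $w(0,0)w(0,1)w(0,2)\cdots$, except that a final letter may be $\mathsf e$. By (5), all but finitely many factors equal $w_\infty(0)$. The type is finite if this word is empty, and eventually periodic otherwise.

*Case 3: $r\ge2$.* Section III C shows that no word is excluded.

This completes the proof of Theorem 1. One regularity survives at every rank.

**Theorem 3.** *In every finite model the rate $\nu=\lim_{T\to\infty}N(T)/T$ exists. If $\nu>0$, the gaps between the starting times of successive components of $T_0$ are bounded.*

*Proof.* For $r=0$ the rate is zero, so let $r\ge1$. Write $|w|$ for the length of a word. It is bounded here, and

$$N(T)=\int_0^T|w(\omega s,s)|\,ds+O(1).$$

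Let $V_n$ be the set of $\theta$ for which $w(\theta,s)\ne w_\infty(\theta)$ for some $s\ge n$. These sets are definable and decrease to the empty set, so their volumes tend to zero. By (O2), both $|w_\infty|$ and the indicator of $V_n$ are Riemann integrable.

The flow $\omega s$ is equidistributed on the torus by Weyl's theorem. Replacing $w$ by $w_\infty$ therefore changes the limiting time average by $O(\mathrm{vol}\,V_n)$, for every $n$. Hence

$$\nu=\int|w_\infty(\theta)|\,d\theta.\tag{6}$$

If $\nu>0$, then for some $n$ the definable set $\{w_\infty\ne\emptyset\}\setminus V_n$ has positive volume. By (O2) it has an interior point. The flow is minimal, so it visits the interior with bounded gaps. ∎

Call an evolution *recurrent* if $\nu>0$, and *sporadic* if its type is infinite but $\nu=0$. Sporadic evolutions need $r\ge2$. The last example of Sec. III D is one, and its generator is diagonalizable.

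### C. Typical initial states

Let $\mathcal L$ generate a semigroup. Following Ref. [7], consider a dynamical subspace $D$. Here this means the affine hull of a set of states, assumed invariant under $e^{t\mathcal L}$. It may be the hull of all states.

**Theorem 4.** *For Lebesgue-almost every entangled initial state in $D$, the following hold.*

1. *If $\dim(D\cap S)=\dim D$, the category is $\mathcal A$, $\mathcal E$ or $\mathcal O$.*
2. *If $\dim(D\cap S)=\dim D-1$, the category is $\mathcal A$ or $\mathcal B$.*
3. *If $D\cap S$ has lower dimension or is empty, the category is $\mathcal A$.*
4. *If $\mathcal L$ is diagonalizable, the evolution is not sporadic.*

*Proof.* For a smooth submanifold $\Sigma\subset D$, consider the map $(t,y)\mapsto e^{-t\mathcal L}y$ from $\mathbb R\times\Sigma$ to $D$. Its differential has image $e^{-t\mathcal L}(\mathbb R\,\mathcal Ly+T_y\Sigma)$. By Sard's theorem, almost every initial state is a regular value. The trajectory of such a state misses $\Sigma$ if $\Sigma$ has codimension at least two, and meets it only transversally if the codimension is one. Taking $\Sigma$ to be the affine hull of $D\cap S$ proves parts 2 and 3.

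In part 1, $D\cap S$ is a convex body in $D$. Its boundary is semialgebraic, and so is a finite union of smooth manifolds $\Sigma$. Almost every trajectory meets the boundary only transversally, at points $y$ of pieces of codimension one.

Every supporting hyperplane at such a point contains the directions $T_y\Sigma$, so there is only one. The tangent cone of the body at $y$ is then a half-space. A transversal curve lies in the interior of the body just before or just after reaching $y$. The contact is therefore not an isolated dark time, and no $\mathsf b$ occurs.

Part 4 is proved in Appendix B. ∎

## V. Results and conclusions

Table II gives the classification. Each entry is both a restriction on all finite models and a list of behaviors realized by two qubits.

| Rank | Types that occur | Long-time behavior |
|---|---|---|
| $r=0$ | all finite words | finitely many revivals, bounded by (4) |
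| $r\le1$ | all finite or eventually periodic words | finite or recurrent |
| $r\le2$, or unrestricted | all words | finite, recurrent or sporadic |

*Table II. Topological types of entanglement evolution.*

The four categories of Ref. [7] describe almost every initial state of a semigroup, and the codimension of $D\cap S$ tells which can occur. They do not describe all evolutions. With noise on a single qubit, any word can be the type of every entangled pure state at once. For a qubit and a qutrit, any word can occur while the state relaxes monotonically to a unique steady state.

Section IV uses only that $S$ is closed and semialgebraic, together with convexity in Theorem 4. Its results therefore also hold for genuine multipartite entanglement, with $S$ the biseparable states, and for negativity, with $S$ the states of positive partial transpose.

The universal models are engineered, and their late revivals are exponentially weak. They determine what the equations of motion allow, and are not proposals for experiments. We do not claim that the numbers 121 and 1937 are optimal. We also leave open whether two-qubit semigroups, which realize uncountably many types, realize all of them.

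## Appendix A: Placing the resonances

We prove Lemma 2. Let $\alpha=[1;a,a_2,a_3,\dots]$ have convergents $p_k/q_k$, so that $q_0=1$ and $q_1=a$. We use standard facts on continued fractions [25]. The number $q_k\alpha-p_k$ has sign $(-1)^k$, and

$$\frac1{(a_{k+1}+2)q_k}<|q_k\alpha-p_k|<\frac1{a_{k+1}q_k}.\tag{A1}$$

Also, by Legendre's theorem, $|n\alpha-m|<1/(2n)$ implies that $(m,n)$ is an integer multiple of some $(p_k,q_k)$.

At step $k\ge1$ the denominator $q_k$ is already known, and we choose $a_{k+1}$ in one of two ways. An *idle* step sets $a_{k+1}=1$. An *active* step is allowed when the next unused target $\eta$ has sign $(-1)^k$, and sets

$$a_{k+1}=\left\lceil\frac1{|\eta|\,q_k\,\delta(q_k)}\right\rceil.$$

Idle steps are used to correct the parity, to delay the next active step as long as desired, and to continue after the last target.

At an active step, (A1) gives

$$\frac{|\eta|}{1+3|\eta|q_k\delta(q_k)}<|y_{q_k}|<|\eta|.$$

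The signs of $y_{q_k}$ and $\eta$ agree, and $q_k\delta(q_k)\le\epsilon$. Hence $|y_{q_k}-\eta|\le3\eta^2\epsilon\le192\epsilon$.

It remains to exclude other resonances. For large $a$ we have $30\delta(n)<1/(2n)$ for all $n\ge1$. A resonant $n$ therefore satisfies $(m_n,n)=j(p_k,q_k)$ for some $j\ge1$ and $k\ge0$, and

$$|y_n|=j\,e^{(j-1)q_k}\,\frac{|q_k\alpha-p_k|}{\delta(q_k)}.$$

There are three possibilities to rule out.

- If $k=0$, then $\alpha-1>1/(a+1)$ gives $|y_n|>a^2/(a+1)$.
- If step $k$ is idle, then (A1) gives $|y_n|>1/(3\epsilon)$.
- If step $k$ is active and $j\ge2$, then $|y_{q_k}|>\frac12$ gives $|y_n|>e^a$.

Each bound exceeds $30$ for large $a$. The resonances are thus exactly the $q_k$ of the active steps. ∎

## Appendix B: Sporadic evolutions have measure zero

We prove part 4 of Theorem 4. Write the eigenvalues of $\mathcal L$ on the linear span of $D$ as $-\gamma+2\pi i\,k\cdot\omega$. Here $k\in\mathbb Z^r$ and the components of $\omega$ are rationally independent. We may assume $r\ge1$.

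Let $R_t$ and $U_\theta$ multiply the corresponding eigenvectors by $e^{-\gamma t}$ and $e^{2\pi ik\cdot\theta}$. Then $e^{t\mathcal L}=R_tU_{\omega t}$. Both maps preserve Hermiticity. They also preserve the trace, since eigenvectors with nonzero eigenvalue are traceless. So they preserve $D$. The $U_\theta$ form a compact group, and hence preserve Lebesgue measure on $D$.

Fix $x\in D$ and apply Sec. IV B to $\Phi(t,\theta)=R_tU_\theta x$. That argument does not require $x$ to be positive. The trajectory from $U_\theta x$ is $\Phi(t,\theta+\omega t)$, and it has the rate (6) for every $\theta$. If this rate is positive, none of these trajectories is sporadic.

Suppose the rate is zero, and put

$$E_s=\{\theta\in[0,1)^r:w(\theta,s)\ne\emptyset\}.$$

By (5), (6) and bounded convergence, $\mathrm{vol}\,E_s\to0$. Let $h(s)$ be the supremum of the side lengths of axis-parallel cubes contained in $E_s$, or zero if there are none. Then $h(s)\to0$.

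The variable $s$ enters only through real powers of $u=e^{-s}$. This is where diagonalizability is used. By (O3), $h(s)=O(e^{-\beta s})$ for some $\beta>0$.

To bound the volume, take $h>h(s)$ and let $\hat e_i$ be the coordinate vectors. Define

$$E^{(0)}=E_s,\qquad E^{(i)}=\{\theta:\theta+[0,h]\hat e_i\subset E^{(i-1)}\}.$$

By (O1), each $E^{(i-1)}$ meets each line parallel to $\hat e_i$ in at most $K$ intervals, with $K$ independent of $s$ and $h$. Passing to $E^{(i)}$ removes length at most $h$ from each interval, and hence volume at most $Kh$. The set $E^{(r)}$ consists of corners of cubes of side $h$ inside $E_s$, so it is empty. Therefore

$$\mathrm{vol}\,E_s\le rKh(s)=O(e^{-\beta s}).$$

The trajectory from $U_\theta x$ has a dark component beginning in $[n,n+1)$ exactly when $\theta+n\omega\in E_n$ modulo $\mathbb Z^r$. By the Borel–Cantelli lemma, for almost every $\theta$ this happens only finitely often.

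Let $Z\subset D$ be the set of initial points with sporadic evolution. It is Borel, because $N(T)$ is a definable function of the initial point for each $T$. We have shown that $\{\theta:U_\theta x\in Z\}$ is null for every $x\in D$. Fubini's theorem and the invariance of the measure give

$$\mathrm{vol}\,Z=\int_D\int\mathbf 1_Z(U_\theta x)\,d\theta\,dx=0.\qquad∎$$
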